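\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand\DD{\mathbb D}
\newcommand\NN{\mathcal N}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Zeros of Newman polynomials in the unit disk]{On Newman polynomials with a
given number of zeros in the unit disk: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare and Jankauskas proved, with extensive help from a computer, that for $n\ge7$ and
$3\le k\le n-3$ some $\{0,1\}$ polynomial of degree $n$ with constant term $1$ has
exactly $k$ zeros inside the unit circle and none on it. We give a short,
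self-contained proof of the full theorem that can be checked by hand. The main idea
is to use polynomials that differ from their reciprocals by a product of binomials.
Their zeros are counted by reading off signs at roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\NN_n$ be the set of \emph{Newman polynomials} of degree $n$, that is, of
\[
f(z)=a_0+a_1z+\dots+a_nz^n,\qquad a_j\in\{0,1\},\quad a_0=a_n=1.
\]
Write $\DD$ for the open unit disk. For a real polynomial $f$, let $N(f)$ and $U(f)$
be the numbers of its zeros in $\DD$ and on $\partial\DD$, with multiplicity. Put
$f^*(z)=z^{\deg f}f(1/z)$, and call $f$ \emph{symmetric} if $f^*=f$.

The set of zeros of Newman polynomials was studied by Odlyzko and Poonen \cite{OP}.
How far such a polynomial can stay from zero on $\partial\DD$ was investigated by
Boyd \cite{Boyd86}, Goddard \cite{God} and Mercer \cite{Mer}, among others. The
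problem of prescribing $N(f)$ was raised for coefficients $\pm1$ by Borwein, Choi,
Ferguson and Jankauskas \cite{BCFJ}; in that class, Yakir \cite{Yak} showed that the
typical value is $n/2+o(n)$. For Newman polynomials, Mukunda \cite{Muk} settled the
values $1$ and $n-1$, and Hare and Jankauskas \cite{HJ} treated the general problem.
We adopt their terminology.

\begin{definition}
A polynomial $f\in\NN_n$ \emph{realizes} $(k,n)$ if $N(f)=k$ and $U(f)=0$. Pairs that
can be realized are \emph{Newman-admissible}.
\end{definition}

The purpose of this note is to simplify the proof of the main theorem of \cite{HJ}.
There, the values $3\le k\le18$ are treated one at a time, with polynomials found and
certified by computer. Here $k$ is a parameter in a few explicit formulas.

\section{Main results}\label{sec:main}

\begin{theorem}[Hare and Jankauskas {\cite[Theorem 2.1]{HJ}}]\label{thm:main}
If $n\ge7$ and $3\le k\le n-3$, then some $f\in\NN_n$ has $N(f)=k$ and $U(f)=0$.
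\end{theorem}

Our main tool is a counting rule, stated precisely and proved as
Proposition~\ref{prop:count}. For $m\ge\deg f$, set
\begin{equation}\label{eq:rho}
\Delta(z)=f(z)-z^mf(1/z),\qquad \rho(z)=\frac{z\Delta'(z)}{f(z)}.
\end{equation}
If $\Delta$ has a zero of order $j$ at the origin, and its other zeros $\zeta$ are
simple, lie on $\partial\DD$ and are not zeros of $f$, then $U(f)=0$ and
\begin{equation}\label{eq:count}
N(f)=j+\#\{\zeta:\rho(\zeta)>0\}.
\end{equation}
We take $m=\deg f$ unless stated otherwise. Our $\Delta$ will always split into
binomials, so that $\rho$ is evaluated by the rule
\begin{equation}\label{eq:der}
\zeta\Delta'(\zeta)=-q\,G(\zeta)\qquad\text{if }\Delta=(1\pm z^q)G\text{ and }
1\pm\zeta^q=0.
\end{equation}
This method covers $2k\le n\le3k$, and all $n>3k$ when $k$ is odd. For even $k$ we
also use
\[
P(z)=1+z+z^2+z^6+z^9,\qquad R(z)=1+z+z^2+z^3+z^4+z^7+z^8+z^{10}+z^{12}.
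\]
These are known to have modulus at least $1$ on $\partial\DD$ (see \cite{God} and
\cite{Boyd86}); Lemma~\ref{lem:PR} gives short proofs.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{HJ}.
It uses a polynomial of degree $38$ with modulus above $2$ on $\partial\DD$, found by
exhaustive search; thirteen more polynomials with computed minima; periodic patterns
certified by a computer algebra procedure; and computed zero counts for over eighty
further polynomials. None of these computations is needed here. Our argument still
has cases, and it leaves twelve isolated pairs. Eleven of them come from a single
formula, and all twelve are verified in Section~\ref{sec:comp}.

Several ingredients are borrowed. The counting rule is a variant of Boyd's count of
exit points \cite{Boyd77}, and of the classical Cauchy index. Adding $z^n$ to $P$ or
$R$ is a device from \cite{HJ}. Products of polynomials with widely spaced exponents
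occur in \cite{CEF,Boyd86,HJ}. The polynomial $g$ in Case~3 below is reciprocal to a
Pisot polynomial of \cite{Muk}. The tables of \cite{HJ} contain the two patterns of
Case~6, the instance $k=3$ of the second family in Case~2, and our polynomials for
$(3,10)$ and $(3,12)$. We prove everything that we use about these objects.

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$, although only Case~4 needs it. If $f$ realizes $(k,n)$, then
$f^*$ realizes $(n-k,n)$. So we may assume that $n\ge2k$.

\medskip\noindent\emph{Case 1: $n\le3k$.}
We apply Corollary~\ref{cor:mono}, the form that \eqref{eq:count} takes when $f-z^j$
is symmetric. If $2k<n<3k$, put $q=n-2k$ and
\[
f(z)=1+z^{k-q}+z^k+z^{k+2q}+z^n.
\]
The exponents increase, $f-z^k$ is symmetric, and
$\zeta^{-k}f(\zeta)=3+\zeta^k+\zeta^{-k}>0$ whenever $\zeta^q=1$. Hence $f$ realizes
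$(k,n)$. If $n=3k$, the same holds for $f=1+z^k+z^{3k}$, where
$\zeta^{-k}f(\zeta)=3$.

If $n=2k$, then $k\ge4$. Let $f\in\NN_n$ have the set of exponents
\[
\{k-1\}\cup\{k-4,\,k-2,\,k,\,k+2,\,k+4\}\cup\{0,\,2k\}.
\]
Now $j=k-1$ and $q=2$. Since $f(1)>0$ and $(-1)^jf(-1)\le1-5+2<0$, this polynomial
realizes $(k,2k)$.

In the remaining cases $n>3k$.

\medskip\noindent\emph{Case 2: $k$ and $n$ odd.}
Choose $q\in\{n-k+2,\,n-k\}$ with $q\equiv2\pmod4$; then $q\ge10$. Put
\[
S(z)=\begin{cases}
z+(z^3+z^5+\dots+z^{q-3})+z^{q-1}=\dfrac{z(1-z^q)}{1-z^2},& q=n-k+2,\\[2ex]
z^{-1}+(z^3+z^5+\dots+z^{q-3})+z^{q+1}=\dfrac{(1-z^2+z^4)(1-z^q)}{z(1-z^2)},& q=n-k.
\end{cases}
\]
Let $A=1+z^{2k-2}$ and $f=A+z^{k-1}S$. The first summand is even and the second is
odd, so $f\in\NN_n$. Since $z^qS(1/z)=S(z)$, the choice $m=2k-2+q$ gives
$\Delta=A\cdot(1-z^q)$.

The zeros of $A$ are roots of unity whose orders are divisible by $8$. They are
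therefore not zeros of $1-z^q$ or of $S$. At these points $f(-\zeta)=-f(\zeta)\ne0$,
while $z\Delta'$ is an even polynomial, so $\rho(-\zeta)=-\rho(\zeta)$. Thus $\rho>0$
at exactly $k-1$ zeros of $A$.

If $\zeta^q=1$, then $\rho(\zeta)=-qA(\zeta)/f(\zeta)$. For $\zeta\ne\pm1$ we have
$S(\zeta)=0$, so $\rho(\zeta)=-q$. Finally $f(\pm1)=2\pm q/2$, so
$\rho(1)<0<\rho(-1)$. By \eqref{eq:count}, $f$ realizes $(k,n)$.

\medskip\noindent\emph{Case 3: $k$ odd, $n$ even.}
Suppose first that $n\ge2k+12$ and $n\ne4k-2$. Put $q=n-2k+1$, which is odd and at
least $13$, and
\[
g(z)=1+(z+z^3+\dots+z^{q-2}),\qquad f(z)=z^{k-1}g(z)+(1-z^{2k-1})(1-z^q).
\]
The exponents of $z^{k-1}g$ are $k-1$ and the odd numbers from $k$ to $n-k-2$. These
include the distinct numbers $2k-1$ and $q$. The second summand deletes those two
terms and inserts $1+z^n$, so $f\in\NN_n$. Moreover $f-z^{k-1}-z^k$ is symmetric,
whence
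\[
\Delta=z^{k-1}(1+z)(1-z^q).
\]
If $\zeta^q=1$, then $\rho(\zeta)=-q(1+\zeta)/g(\zeta)$. This is negative at
$\zeta=1$. For $\zeta\ne1$,
\[
g(\zeta)=1+\frac{\zeta-1}{1-\zeta^2}=\frac{\zeta}{1+\zeta},\qquad\text{so}\qquad
\rho(\zeta)=-q|1+\zeta|^2<0.
\]
Also $f(-1)=(11-q)/2$, so $\rho(-1)=4/(q-11)>0$. By \eqref{eq:count}, $f$ realizes
$(k,n)$.

We have excluded the pairs $(k,4k-2)$ with $k\ge7$, and the ten pairs with
$3k<n\le2k+10$:
\[
(3,10),\ (3,12),\ (3,14),\ (3,16),\ (5,16),\ (5,18),\ (5,20),\ (7,22),\ (7,24),\ (9,28).
\]
The pair $(3,10)$ is in Table~\ref{tab:small}, and all the others are in
Table~\ref{tab:per}.

\medskip\noindent\emph{Case 4: $k$ and $n$ even.}
If $k\ge6$, then by induction some $f(z)$ realizes $(k/2,n/2)$, and $f(z^2)$ realizes
$(k,n)$. For $k=4$, Lemmas~\ref{lem:rouche} and~\ref{lem:PR} show that
\begin{equation}\label{eq:P}
P(z)+z^l\ \text{ realizes }(4,l)\text{ for every even }l\ge10.
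\end{equation}
Indeed, the only possible zero on $\partial\DD$ is $-1$, where the value is $2$.

\medskip\noindent\emph{Case 5: $k\ge6$ even, $n$ odd.}
For $k=6,8,10,12$, add $z^n$ to $R(z)$, $P(z^2)$, $P^*(z^2)$, $R(z^2)$ respectively.
By Lemma~\ref{lem:PR}, each of these four polynomials has $k$ zeros in $\DD$ and
modulus above $1$ on $\partial\DD$, except that the middle two equal $1$ and $-1$ at
$z=\pm i$. There $z^n$ is imaginary. So Lemma~\ref{lem:rouche} applies, and the sum
realizes $(k,n)$.

Let $k\ge14$. By Corollary~\ref{cor:mono} with $q=1$, the trinomial
$h=1+z^b+z^{2b+1}$ realizes $(b,2b+1)$, and so $h^*$ realizes $(b+1,2b+1)$. Put
$l=n-2b-1$ and consider
\[
f=h\cdot(P+z^l)\ \text{ with }b=k-4,\qquad f=h^*\cdot(P+z^l)\ \text{ with }b=k-5.
\]
In both cases $l$ is even and $l\ge b+12$. By \eqref{eq:P}, $f$ has degree $n$,
$N(f)=k$ and $U(f)=0$. It lies in $\NN_n$ unless some positive difference of exponents
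occurs in both factors. These differences are $b$, $b+1$, $2b+1$ in the first factor,
and $1,\dots,9$ and $l-p$, with $p\in\{0,1,2,6,9\}$, in the second. For $b\ge10$ the
only possible coincidence is $l-p=2b+1$. It forces $p$ to be odd, that is,
$n-4b\in\{3,11\}$. This cannot hold for two consecutive values of $b$, so one of the
two products works if $k\ge16$. If $k=14$, the first one works unless $n=43$ or $51$,
and these two pairs are in Table~\ref{tab:per}.

\medskip\noindent\emph{Case 6: $k=4$, $n$ odd.}
If $n\equiv1\pmod4$, put $q=n-3$ and
\[
f(z)=(1+z^2+z^3)(1+z^q)+(1+z)(z^4+z^8+\dots+z^{q-2})\in\NN_n.
\]
Then $\Delta=z(z-1)(1+z^q)$. If $\zeta^q=-1$ and $\zeta\ne\pm i$, summing the
progression gives $f(\zeta)=\zeta^2/(1-\zeta)$, so $\rho(\zeta)=-q|1-\zeta|^2<0$. At
the three other zeros on $\partial\DD$ we find $\rho(\pm i)=4q/(q-2)>0$ and
$\rho(1)=2/f(1)>0$. By \eqref{eq:count}, $f$ realizes $(4,n)$.

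If $n=4l+3$, take
\[
f_l(z)=1+z+z^2+z^4+(1+z)(z^6+z^{10}+\dots+z^{4l+2})\in\NN_n.
\]
Then $Qf_l=F-z^{4l+6}$, where $Q=(1-z)(1+z^2)$ and $F=1+z^2-z^3+z^4-2z^5+2z^6-z^7$.
On $\partial\DD$,
\[
|F|^2=1+(3+z^4+z^{-4})\,|Q|^2,
\]
since both sides have the coefficients $13,-10,8,-6,4,-3,2,-1$ at
$z^0,z^{\pm1},\dots,z^{\pm7}$. Thus $|F|>1$ on $\partial\DD\setminus\{1,\pm i\}$, and
no convex combination of $f_2$ and $f_l$ vanishes there. Nor does one vanish at $1$ or
$\pm i$, because $f_l(1)>0$ and $f_l(\pm i)=(1-l)(1\pm i)$, with $l\ge2$. By the
argument principle $N(f_l)=N(f_2)$, and $N(f_2)=4$ by Table~\ref{tab:small}.
\end{proof}

\section{Auxiliary propositions and lemmas}

\begin{proposition}\label{prop:count}
Let $f\in\mathbb R[z]$ and $m\ge\deg f$, and define $\Delta$ and $\rho$ by
\eqref{eq:rho}. Suppose that $\Delta=z^jE$, where $E\ne0$ is a polynomial whose zeros
$\zeta$ are simple, lie on $\partial\DD$ and satisfy $f(\zeta)\ne0$. Then each
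$\rho(\zeta)$ is real and nonzero, $U(f)=0$, and \eqref{eq:count} holds.
\end{proposition}

\begin{proof}
Put $\tilde f=z^mf(1/z)$ and $w(t)=e^{-imt/2}f(e^{it})$. Then
$e^{-imt/2}\Delta(e^{it})=2i\operatorname{Im}w(t)$. So at a zero $\zeta=e^{it}$ of $E$
the numbers $w(t)$ and $\rho(\zeta)=2\operatorname{Im}w'(t)/w(t)$ are real, and
$\rho(\zeta)\ne0$ because the zero is simple.

On $\partial\DD$ we have $|\tilde f|=|f|$. A zero of $f$ there would be a zero of $E$,
so $U(f)=0$. By Rouch\'e's theorem, $\Delta+\eps\tilde f=f-(1-\eps)\tilde f$ has
$N(f)$ zeros in $\DD$ for $0<\eps<1$. For small $\eps$, its zeros in $|z|<2$ consist
of $j$ zeros near the origin and one near each $\zeta$. Since
$\tilde f(\zeta)=f(\zeta)$, the implicit function theorem places the latter at
\[
\zeta\bigl(1-\eps/\rho(\zeta)+O(\eps^2)\bigr).
\]
For small $\eps$ this point is in $\DD$ exactly when $\rho(\zeta)>0$.
\end{proof}

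\begin{corollary}\label{cor:mono}
Let $n=2j+q$ with $j,q\ge1$, and let $f\in\NN_n$ be such that $f-z^j$ is symmetric.
Suppose that the numbers $\zeta^{-j}f(\zeta)$, for $\zeta^q=1$, are nonzero and that
$\nu$ of them are negative. Then $f$ realizes $(j+\nu,n)$.
\end{corollary}

\begin{proof}
Here $\Delta=z^j(1-z^q)$ and $\rho(\zeta)=-q\zeta^j/f(\zeta)$.
\end{proof}

The next construction handles the pairs left over in Cases~3 and~5.

\begin{proposition}\label{prop:per}
Let $T\subseteq\{1,\dots,d-1\}$ be invariant under $y\mapsto d-y$, and put
$\tau(z)=\sum_{y\in T}z^y$. Let $d\mid q$, $0<j<q$, $q\ne2j$ and $(j\bmod d)\in T$.
Suppose that the numbers $1+(q/d)\tau(\zeta)$, for $\zeta^d=1$, are nonzero and that
$\nu$ of them are negative. Then $(j+\nu,\,2j+q)$ is Newman-admissible.
\end{proposition}

\begin{proof}
Put $S=\tau(z)(1-z^q)/(1-z^d)$ and $f=z^j(1+S)+(1-z^{2j})(1-z^q)$. The distinct terms
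$z^{2j}$ and $z^q$ occur in $z^jS$, so $f\in\NN_{2j+q}$. Also $f-z^j$ is symmetric. If
$\zeta^q=1$, then $\zeta^{-j}f(\zeta)=1+S(\zeta)$. This equals $1+(q/d)\tau(\zeta)$
when $\zeta^d=1$, and $1$ otherwise. Now apply Corollary~\ref{cor:mono}.
\end{proof}

\begin{lemma}\label{lem:rouche}
If $|g|\ge1$ on $\partial\DD$ and $U(g\pm z^l)=0$, then $N(g\pm z^l)=N(g)$.
\end{lemma}

\begin{proof}
No polynomial $g\pm\lambda z^l$ with $0\le\lambda\le1$ vanishes on $\partial\DD$.
\end{proof}

\begin{lemma}\label{lem:PR}
We have $|P|>1$ on $\partial\DD\setminus\{-1\}$, $P(-1)=1$, and $|R|>1$ on
$\partial\DD$. Moreover $N(P)=4$, $N(P^*)=5$ and $N(R)=6$.
\end{lemma}

\begin{proof}
Clearly $P(1)=5$ and $P(-1)=1$. By conjugation it suffices to consider
$z=e^{2i\theta}$ with $0<\theta<\pi/2$. Put $s=\sin\theta$. The positive differences
of the exponents of $P$ are $1,1,2,3,\dots,9$, so
\[
|P|^2-1=5-4s^2+\frac{\sin19\theta}{s}.
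\]
If $\theta\le\pi/15$, then $19\theta\le\pi+4\theta$, so
$\sin19\theta\ge-\sin4\theta\ge-4s$ and the right side is at least $1-4s^2>0$. If
$\theta>\pi/15$, then $s>0.2079>(\sqrt2-1)/2$, and the right side is at least
$5-4s^2-1/s=(1-s)(4s^2+4s-1)/s>0$.

For $R$ we have, on $\partial\DD$, the identity
\[
2\bigl(|R|^2-1\bigr)=\bigl|(1+z+\dots+z^5)(1+z^7)\bigr|^2+\bigl|1+z^2+z^8+z^{12}\bigr|^2 .
\]
Indeed, counting differences of exponents shows that both sides have the coefficients
\[
16,\ 10,\ 10,\ 8,\ 8,\ 6,\ 6,\ 6,\ 6,\ 4,\ 4,\ 2,\ 2
\]
at $z^0,z^{\pm1},\dots,z^{\pm12}$. If the first square vanishes, then $u=z^2$ has
order $1$, $3$ or $7$. For such $u$ we have $1+u+u^4+u^6\ne0$: it equals $2+2u$ if
$u^3=1$, and it is not a multiple of the seventh cyclotomic polynomial. Hence $|R|>1$.

By Lemma~\ref{lem:rouche} and Table~\ref{tab:small}, $N(P)=N(P-z^9)=4$ and
$N(R)=N(R-z)=6$. Finally $N(P^*)=9-4=5$.
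\end{proof}

\section{Computations}\label{sec:comp}

This section contains the remaining arithmetic, all of it done by hand.

\subsection{Four small polynomials}
Table~\ref{tab:small} applies Proposition~\ref{prop:count} with $m=\deg f$. It lists
the zeros $\zeta=e^{i\pi x}$ of $\Delta$ with $0\le x\le1$. The values of $\rho$
follow from \eqref{eq:der}. A zero with $0<x<1$ is counted twice in \eqref{eq:count},
since it also stands for its conjugate.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lllllc@{}}
\toprule
$f$ & $\Delta$ & $x$ & $f(\zeta)$ & $\rho(\zeta)$ & $N(f)$\\
\midrule
$P-z^9$ & $z(1+z)(1-z^3)$ & $0,\frac23,1$ & $4,\,1,\,2$ & $-\frac32,\,3,\,1$ & $4$\\
$R-z$ & $z^3(1-z^2)(1+z^4)$ & $0,\frac14,\frac34,1$ & $8,\,2\zeta^2,\,2\zeta^2,\,4$
 & $-\frac12,\,-2\sqrt2,\,2\sqrt2,\,1$ & $6$\\
$f_2$ of Case 6 & $z^2(1-z^3)(1+z^4)$ & $0,\frac14,\frac23,\frac34$
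 & $8,\,\zeta{+}\zeta^2,\,2\zeta,\,\zeta{+}\zeta^2$ & $-\frac34,\,-4,\,\frac32,\,-4$ & $4$\\
$1{+}z{+}z^3{+}z^5{+}z^{10}$ & $z(1+z^2)(1-z^6)$ & $0,\frac13,\frac12,\frac23,1$
 & $5,\,-\zeta^2,\,i,\,-\zeta^2,\,-1$ & $-\frac{12}5,\,6,\,-4,\,-6,\,-12$ & $3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Zero counts for four polynomials, each with $U(f)=0$.}\label{tab:small}
\end{table}

\subsection{The leftover pairs}
Table~\ref{tab:per} gives parameters for Proposition~\ref{prop:per}. The entry ``all''
means $T=\{1,\dots,d-1\}$. Then $\tau(\zeta)=-1$ at every $d$th root of unity other
than $1$, and $q>d$, so $\nu=d-1$.

In the other four rows $q=2d$. For $\zeta=e^{2\pi ir/d}$ we have
$\tau(\zeta)=2\cos(2\pi r/d)$ if $d=5,7$, and $\tau(\zeta)=(-1)^r(1+2\cos(2\pi r/d))$
if $d=6,8$. So $1+2\tau(\zeta)$ is negative for $r=\pm2$ if $d=5$, for $r=\pm3$ if
$d=7$, for $r=\pm1$ if $d=6$, and for $r=\pm1,4$ if $d=8$. It is positive for every
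other residue $r$. The closest case is $d=7$, $r=\pm2$, where it equals
$1-4\sin(\pi/14)>1-2\pi/7>0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccccc@{}}
\toprule
$(k,n)$ & $d$ & $T$ & $j$ & $q$ & $\nu$\\
\midrule
$(k,4k-2)$, $k\ge7$ & $k-2$ & all & $3$ & $4k-8$ & $k-3$\\
$(3,14)$ & $3$ & all & $1$ & $12$ & $2$\\
$(7,22)$ & $3$ & all & $5$ & $12$ & $2$\\
$(5,16)$ & $4$ & all & $2$ & $12$ & $3$\\
$(5,20)$ & $4$ & all & $2$ & $16$ & $3$\\
$(9,28)$ & $4$ & all & $6$ & $16$ & $3$\\
$(14,51)$ & $7$ & all & $8$ & $35$ & $6$\\
$(14,43)$ & $13$ & all & $2$ & $39$ & $12$\\
\midrule
$(3,12)$ & $5$ & $\{1,4\}$ & $1$ & $10$ & $2$\\
$(3,16)$ & $7$ & $\{1,6\}$ & $1$ & $14$ & $2$\\
$(5,18)$ & $6$ & $\{2,3,4\}$ & $3$ & $12$ & $2$\\
$(7,24)$ & $8$ & $\{3,4,5\}$ & $4$ & $16$ & $3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Pairs $(k,n)=(j+\nu,\,2j+q)$ obtained from
Proposition~\ref{prop:per}.}\label{tab:per}
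\end{table}

\end{document}
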